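\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\tcbuselibrary{breakable}

\newcommand{\eee}{{\rm e}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lap}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On rigidity in the tail behavior of infinite sums of independent indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ count the events that occur in an independent sequence with summable probabilities $r_1\ge r_2\ge\ldots>0$, and let $v_n$ be the variance of $Y$ under the exponential tilt with mean $n$. Iksanov and Kotelnikova found the asymptotics of $\mmp\{Y\ge n\}$ when $v_n\to0$ and when $v_n\to\infty$. For a finite positive limit they imposed further assumptions, and suggested that convergence of $v_n$ may not be enough. We prove that it is enough: $v_n$ has a finite limit if, and only if, $r_{n+1}/r_n$ has a limit $q<1$. The tilted distributions are then asymptotically discrete normal, and $\mmp\{Y\ge n\}\sim r_1\cdots r_n/\prod_{k\ge1}(1-q^k)$. The same condition is shown to be necessary for the tail to be asymptotic to a constant multiple of its Chernoff bound. More generally, we find a necessary and sufficient condition for a discrete normal local limit theorem. It yields a single tail formula which contains the three known ones and does not require $v_n$ to converge.
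\end{abstract}

\section{Introduction}

\subsection{Completing the classification}\label{sec:classif}

Let $(A_k)_{k\in\mn}$ be independent events whose probabilities $r_k:=\mmp(A_k)$ are positive, nonincreasing and summable. We are interested in the right tail of $Y:=\sum_{k\ge1}\ind_{A_k}$. Write
$$
\psi(s):=\log\me[\eee^{sY}]=\sum_{k\ge1}\log(1-r_k+r_k\eee^s),\quad s\in\mr,
$$
and let $\mmp^{(s)}$ have density $\eee^{sY-\psi(s)}$ with respect to $\mmp$. For large $n$, define $s_n$ by $\psi'(s_n)=n$ and put
\begin{gather*}
I(n):=ns_n-\psi(s_n),\qquad v_n:=\psi''(s_n),\\
\kappa_n:=\mmp^{(s_n)}\{Y=n\}=\eee^{I(n)}\mmp\{Y=n\},\qquad
R_n:=\Big(\sum_{k=1}^nr_k^{-1}\Big)\Big(\sum_{k>n}r_k\Big).
\end{gather*}
Under $\mmp^{(s_n)}$ the variable $Y$ has mean $n$ and variance $v_n$, and $\eee^{-I(n)}$ is the Chernoff bound for $\mmp\{Y\ge n\}$.

Iksanov and Kotelnikova \cite[Theorems 1.1--1.3]{IK} treated three regimes. In each of them $\mmp\{Y\ge n\}\sim\mmp\{Y=n\}$. If $v_n\to\infty$, then $\kappa_n\sim(2\pi v_n)^{-1/2}$. If $v_n\to0$, then $\kappa_n\to1$. In the third regime they assume that all the limits
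\begin{equation}\label{eq:IK}
\lim_{n\to\infty}r_{n+k}\eee^{s_n}\quad(k\ge1),\qquad \lim_{n\to\infty}r_{n-k}^{-1}\eee^{-s_n}\quad(k\ge0)
\end{equation}
exist, with summable majorants and with a positive limit for $k=0$. From this they deduce that $v_n$ converges in $(0,\infty)$ and that $\kappa_n$ converges to the probability $c_0$ that a certain random series vanishes. In \cite[Remark 6.4]{IK} they express doubt that convergence of $v_n$ in $(0,\infty)$ would by itself give a limit theorem. We show that it does, prove a converse, and then dispense with convergence of $v_n$.

We first record two elementary facts which need no assumptions.

\begin{prop}\label{prop:general}
For all $n\in\mn$,
\begin{equation}\label{eq:tailpoint}
1-\sum_{k>n}r_k\le\frac{\mmp\{Y=n\}}{\mmp\{Y\ge n\}}\le1,
\end{equation}
so that $\mmp\{Y\ge n\}\sim\mmp\{Y=n\}$ always holds. Also, $\kappa_n(1+v_n)^{1/2}$ lies between two positive absolute constants.
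\end{prop}

For $q\in[0,1)$, let $Z_q$ have the \emph{discrete normal} distribution
$$
\mmp\{Z_q=l\}=\frac{q^{l^2/2}}{\Theta(q)},\quad l\in\mz,\qquad\text{where}\quad\Theta(q):=\sum_{l\in\mz}q^{l^2/2}
$$
and $0^0:=1$. Put $V(q):=\me[Z_q^2]$. At $q=1$ we assign the value $\infty$ to $\Theta(q)$, $V(q)$ and $q/(1-q)^2$. We have $qV'(q)={\rm Var}[Z_q^2]/2>0$ on $(0,1)$, and all atoms of $Z_q$ tend to $0$ as $q\to1$. Hence $V$ is an increasing homeomorphism of $[0,1]$ onto $[0,\infty]$.

The next two theorems are the main results of the paper.

\begin{tcolorbox}[colback=orange!5,colframe=orange!40!black,title={Regime: $\psi''(s_n)$ has a limit},breakable]
\begin{thm}\label{thm:limit}
Fix $q\in[0,1]$. The following limit relations are equivalent:
\begin{itemize}
\item[(a)] $v_n\to V(q)$;
\item[(b)] $R_n\to q/(1-q)^2$;
\item[(c)] $\eee^{I(n)}\mmp\{Y\ge n\}\to1/\Theta(q)$.
\end{itemize}
If $q<1$, they are also equivalent to each of
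\begin{itemize}
\item[(d)] $r_{n+1}/r_n\to q$;
\item[(e)] the $\mmp^{(s_n)}$-distribution of $Y-n$ converges weakly to that of $Z_q$.
\end{itemize}
\end{thm}
\end{tcolorbox}

\begin{tcolorbox}[colback=blue!5,colframe=blue!40!black,title={Regime: $\psi''(s_n)$ oscillates slowly},breakable]
\begin{thm}\label{thm:slow}
Put $q_n:=V^{-1}(v_n)$. The following limit relations are equivalent:
\begin{itemize}
\item[(a)] $v_{n+1}-v_n=o(1+v_n)$;
\item[(b)] $(1+R_{n+1})^{-1}-(1+R_n)^{-1}\to0$;
\item[(c)] $\kappa_{n+1}-\kappa_n\to0$;
\item[(d)] $\sup_{l\in\mz}\big|\Theta(q_n)\,\mmp^{(s_n)}\{Y=n+l\}-q_n^{l^2/2}\big|\to0$.
\end{itemize}
Each of them implies that
\begin{equation}\label{eq:main}
\mmp\{Y\ge n\}\sim\mmp\{Y=n\}\sim\frac{\exp(\psi(s_n)-ns_n)}{\Theta(q_n)},\quad n\to\infty.
\end{equation}
\end{thm}
\end{tcolorbox}

\begin{rem}
The inequality $|v_{n+1}-v_n|\le1$ is always true, see Lemma \ref{lem:ineq}(a). Thus Theorem \ref{thm:slow} applies whenever $v_n$ converges in $[0,\infty]$. Since $\Theta(0)=1$ and $\Theta(q)\sim(2\pi V(q))^{1/2}$ as $q\to1$, formula \eqref{eq:main} contains the tail asymptotics of all three regimes of \cite{IK}.
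\end{rem}

\begin{rem}
The substantial implications in Theorem \ref{thm:limit} are (a)$\Rightarrow$(d) and (c)$\Rightarrow$(d) for $q\in(0,1)$. They show that the third regime has just one parameter. By Proposition \ref{prop:local} below, either of (a) and (c) forces the limits \eqref{eq:IK} to exist and to equal $q^{k-1/2}$ and $q^{k+1/2}$, respectively. The constant $c_0$ is necessarily $1/\Theta(q)$.
\end{rem}

\subsection{Explicit asymptotics}

When the variances are bounded, the saddle point can be eliminated from \eqref{eq:main}.

\begin{thm}\label{thm:explicit}
Put $\rho_n:=r_{n+1}/r_n$. The conditions $\sup_nv_n<\infty$ and $v_{n+1}-v_n\to0$ hold if, and only if,
\begin{equation}\label{eq:rho}
\limsup_{n\to\infty}\rho_n<1\quad\text{and}\quad\rho_{n+1}-\rho_n\to0.
\end{equation}
In this case
\begin{equation}\label{eq:explicit}
\mmp\{Y\ge n\}\sim\mmp\{Y=n\}\sim\frac{r_1r_2\cdots r_n}{\prod_{k\ge1}(1-\rho_n^k)},\quad n\to\infty.
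\end{equation}
\end{thm}

\begin{rem}
The sequences $r_k=c\exp(-k^\beta)$ with $\beta\ge1$, which are the subject of \cite[Theorem 1.8(c,d)]{IK}, are special cases. The right-hand side of \eqref{eq:explicit} equals $c^n\eee^{-n(n+1)/2}/\prod_{k\ge1}(1-\eee^{-k})$ for $\beta=1$ and is equivalent to $c^n\exp(-\sum_{k\le n}k^\beta)$ for $\beta>1$. For $\beta\in(1,2)$ the Euler--Maclaurin formula turns this into
$$
\mmp\{Y\ge n\}\sim\exp\Big(-\frac{n^{\beta+1}}{\beta+1}-\frac{n^\beta}{2}+n\log c-\frac{\beta n^{\beta-1}}{12}-\zeta(-\beta)\Big).
$$
Accordingly, the constant term $\frac12\log c$ in \cite[Remark 1.10]{IK} should be $-\zeta(-\beta)$.
\end{rem}

\section{Some illustrative examples}

\begin{example}[Variances without a limit]
Let $r_k=\exp(-k(2+\sin\log k))$. Then $-\log\rho_n=h_n+O(1/n)$ with $h_n:=2+\sin\log n+\cos\log n$. By Theorem \ref{thm:explicit}, $(v_n)$ is bounded and
$$
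\mmp\{Y\ge n\}\sim r_1\cdots r_n\prod_{k\ge1}(1-\eee^{-kh_n})^{-1}.
$$
By Theorem \ref{thm:limit}, $(v_n)$ does not converge, so this sequence belongs to none of the three regimes.
\end{example}

\begin{example}[Formula \eqref{eq:main} is not unconditional]
Let $r_{2k-1}=r_{2k}=\eee^{-k^2}$ and let $n\to\infty$ through odd values. Fix $t\in\mr$ and take $s=t-\log r_n$. Under $\mmp^{(s)}$, the probabilities of $A_n$ and $A_{n+1}$ tend to $\eee^t/(1+\eee^t)$. The expected number of failures among the earlier events and of successes among the later ones tends to $0$. Hence $s_n+\log r_n\to0$, $v_n\to1/2$ and $\kappa_n\to1/2$.

On the other hand, if $V(q)=1/2$, then $\mmp\{Z_q\ne0\}<\me[Z_q^2]=1/2$, that is, $1/\Theta(q)>1/2$. So \eqref{eq:main} fails. A comparison with $r_k=q^k$ shows that no continuous function of $v_n$ can serve as the prefactor for all sequences $(r_k)$. It also shows that the limit of $v_n$ along a \emph{subsequence} does not identify a limit distribution. To this extent the doubt in \cite[Remark 6.4]{IK} is justified.
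\end{example}

\begin{example}[The endpoint $q=1$]
Let $(r_k)$ take the value $4^{-m}$ exactly $m$ times, for each $m\in\mn$. If $r_n=4^{-m}$, the two neighboring blocks give $R_n\ge(m^2-1)/16$. Hence $v_n\to\infty$, although $r_{n+1}/r_n$ has no limit. The restriction $q<1$ in Theorem \ref{thm:limit}(d) is therefore needed.
\end{example}

\section{Connection to other work}

\subsection{Connection to entire functions}

For $f(z):=\me[z^Y]$, the function $b(r):=\psi''(\log r)$ is the second derivative of the logarithm of the maximum modulus with respect to $\log r$. As explained in \cite{IK}, the case $b(r)\to\infty$ falls under Hayman's theory \cite{Hayman}. By Lemma \ref{lem:ineq}(c), this condition is in fact equivalent to $v_n\to\infty$. Relations between the size of $b$ and the zeros of an entire function were studied by Abi-Khuzam \cite{AK}, who in particular characterized the functions with nonnegative coefficients and $\limsup_{r\to\infty}b(r)=1/4$. Theorem \ref{thm:limit} is a Tauberian statement of another kind. It recovers the ratios of consecutive zeros from the values of $b$ at the points $\eee^{s_n}$ only. There is just one such point per zero, and the points themselves depend on the zeros.

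\subsection{Connection to total positivity}

By Schoenberg's theorem \cite{Schoenberg}, convolution with a P\'olya frequency density, such as the logistic one, does not create sign changes. We need a nonlinear analogue for differences of quantile functions (Lemmas \ref{lem:exp} and \ref{lem:signs}). We prove it using the classical factorization of the kernel into exponential densities. Its prototype is the result of Lewis and Thompson \cite{LT} that convolution with a log-concave density preserves the dispersive order. Testing against uniformly alternating sequences, as we do in Lemma \ref{lem:alternate}, is a known device in the linear theory of infinite totally positive matrices \cite{BFP}.

\subsection{Connection to $q$-distributions}

Kemp \cite{Kemp} represented the discrete normal distribution as that of a difference of two Heine variables. This amounts to the computation \eqref{eq:arith} below. Discrete normal limits for Kemp's $q$-binomial distribution, whose odds form an exact geometric progression, were obtained by Gerhold and Zeiner \cite{GZ}. Thus the appearance of $Z_q$ under condition (d) of Theorem \ref{thm:limit} is to be expected. What is new here is that the geometric structure is a conclusion.

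\section{The approach}\label{sec:approach}

\noindent{\bf Configurations.} Put $L(t):=(1+\eee^{-t})^{-1}$ and note that
\begin{equation}\label{eq:L}
L'(t)=L(t)L(-t),\quad |L''|\le L',\quad L(-|t|)\le2L'(t),\quad \eee^{-|t|}\le4L'(t).
\end{equation}
A \emph{configuration} is a nondecreasing real sequence $x=(x_k)_{k\in J}$, indexed by an interval $J\subseteq\mz$, such that $\|x\|:=\sum_{k\in J}\eee^{-|x_k|}<\infty$. It is \emph{two-sided} if $J=\mz$. An index $n$ is \emph{inner} if $n,n+1\in J$. In that case $g_n:=x_{n+1}-x_n$ is called the $n$th \emph{gap}.

Given $s\in\mr$, let $\eta_k$, $k\in J$, be independent Bernoulli variables with means $L(s-x_k)$. For inner $n$, the variable $X_n:=\sum_{k>n}\eta_k-\sum_{k\le n}(1-\eta_k)$ has mean and variance
$$
F_n(s):=\sum_{k>n}L(s-x_k)-\sum_{k\le n}L(x_k-s),\qquad U(s):=F_n'(s)=\sum_{k\in J}L'(s-x_k).
$$
Observe that $X_{n+1}=X_n-1$ and $F_{n+1}=F_n-1$. The strictly increasing function $F_n$ has a unique zero $s_n$. For $s=s_n$, let $\mu_n$ be the distribution of $X_n$, and let $\omega_n>0$ be the probability that $\eta_k=\ind_{\{k\le n\}}$ for all $k$. Put
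$$
v_n:=U(s_n),\qquad\kappa_n:=\mu_n(0),\qquad T_n:=\Big(\sum_{k\le n}\eee^{x_k}\Big)\Big(\sum_{k>n}\eee^{-x_k}\Big).
$$
We write $v_n(x)$, $g_n(x)$ and so on when the configuration has to be specified. Adding a constant to all $x_k$ does not affect $g_n,\mu_n,\omega_n,v_n,\kappa_n$ or $T_n$. We say that $(x_{n+k}-s_n)_{k\in J-n}$ is $x$ \emph{recentered at} $n$. By independence,
\begin{equation}\label{eq:gf}
\sum_{l\in\mz}\mu_n(l)z^l=\omega_n\prod_{k>n}(1+z\eee^{s_n-x_k})\prod_{k\le n}(1+z^{-1}\eee^{x_k-s_n}),\quad z\in\mathbb{C}\setminus\{0\}.
\end{equation}
For a two-sided configuration, $\mu_n(l)>0$ for all $n,l\in\mz$. Since a change of $s$ tilts the distribution of $X_0$ exponentially, we also have in that case
\begin{equation}\label{eq:tilt}
\mu_n(l)=\kappa_n\frac{\mu_0(n+l)}{\mu_0(n)}\,\eee^{l(s_n-s_0)},\quad n,l\in\mz.
\end{equation}

\noindent{\bf The configuration of $Y$.} Only finitely many $r_k$, say $d$ of them, are equal to $1$. Deleting these events replaces $Y$ by $Y-d$ and shifts the index of $s_n$, $I(n)$, $v_n$, $\kappa_n$ and $\rho_n$ by $d$. The same is true of $R_n$ up to a factor tending to $1$. In the proofs of Theorems \ref{thm:limit}, \ref{thm:slow} and \ref{thm:explicit}, and of the bounds on $\kappa_n$, we therefore assume that $r_1<1$. Then
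\begin{equation}\label{eq:xY}
x_k:=\log\frac{1-r_k}{r_k},\quad k\in\mn,
\end{equation}
is a configuration for which $L(s-x_k)=\mmp^{(s)}(A_k)$ and $F_n=\psi'-n$. The two meanings of $s_n$, $v_n$ and $\kappa_n$ agree, and $\mu_n$ is the $\mmp^{(s_n)}$-distribution of $Y-n$. Since $r_k\to0$,
\begin{equation}\label{eq:TR}
T_n\sim R_n\quad\text{and}\quad\eee^{-g_n}\sim r_{n+1}/r_n,\quad n\to\infty.
\end{equation}

\noindent{\bf Arithmetic configurations and rigidity.} For $q=\eee^{-h}\in(0,1)$, put $x^{[q]}:=(h(k-1/2))_{k\in\mz}$. By symmetry, $s_n(x^{[q]})=nh$. Comparing \eqref{eq:gf} with Jacobi's triple product identity
\begin{equation}\label{eq:jacobi}
\sum_{l\in\mz}q^{l^2/2}z^l=\prod_{k\ge1}(1-q^k)(1+zq^{k-1/2})(1+z^{-1}q^{k-1/2}),
\end{equation}
we see that $\mu_n(x^{[q]})$ is the distribution of $Z_q$ and that, for $x^{[q]}$ and all $n\in\mz$,
\begin{equation}\label{eq:arith}
v_n=V(q),\quad\kappa_n=\frac1{\Theta(q)},\quad T_n=\frac q{(1-q)^2},\quad\frac{\omega_n}{\kappa_n}=\prod_{k\ge1}(1-q^k).
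\end{equation}
The core of the paper is the following converse.

\begin{thm}\label{thm:rigid}
Let $x$ be a two-sided configuration. If one of the sequences $(v_n)_{n\in\mz}$, $(\kappa_n)_{n\in\mz}$, $(T_n)_{n\in\mz}$ is constant, then all the gaps of $x$ are equal.
\end{thm}

The main results follow by applying Theorem \ref{thm:rigid} to the limit points of the configuration \eqref{eq:xY} recentered at large $n$.

\section{An extension to perturbed probabilities}

In \cite[Theorem 5.1]{IK} the tail asymptotics is transferred from $(r_k)$ to a summable relative perturbation of it. That result requires $(r_k)$ to be in one of the three regimes and involves two further conditions on $s_n$. Inequality \eqref{eq:tailpoint} makes these requirements unnecessary.

\begin{thm}\label{thm:transfer}
Let $u_k\in(0,1]$ satisfy $\sum_{k\ge1}|u_k/r_k-1|<\infty$, and let $\tilde Y$ be a sum of independent indicators with success probabilities $u_k$. Then
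$$
\lim_{n\to\infty}\frac{\mmp\{\tilde Y\ge n\}}{\mmp\{Y\ge n\}}=\lim_{n\to\infty}\frac{\mmp\{\tilde Y=n\}}{\mmp\{Y=n\}}=\prod_{k\ge1}\frac{u_k}{r_k}.
$$
\end{thm}

\section{Proofs for Sections \ref{sec:classif} and \ref{sec:approach}}

\subsection{Auxiliary results on configurations}

We say that configurations $x^j$ with index sets $J_j\subseteq J$ \emph{converge} to a configuration $x=(x_k)_{k\in J}$ if three conditions hold: each $k\in J$ lies in $J_j$ for large $j$; $x_k^j\to x_k$ for each $k\in J$; and $\|x^j\|\to\|x\|$.

\begin{lemma}\label{lem:cont}
Let $x^j$ converge to $x$, and let $n$ be inner for $x$. Then the values of $s_n,v_n,\kappa_n,\omega_n,T_n$ at $x^j$ converge to those at $x$, and $\mu_n(x^j)\to\mu_n(x)$ in total variation.
\end{lemma}
\begin{proof}
Interpret terms with $k\notin J_j$ as zero. By Scheff\'e's lemma, $(\eee^{-|x_k^j|})_k$ converges in $\ell^1$. By monotonicity in $k$, so do $(\eee^{-x_k^j})_{k>n}$ and $(\eee^{x_k^j})_{k\le n}$. This gives convergence of $T_n$ and pointwise convergence of $F_n$. The limit of $F_n$ is strictly increasing, so $s_n$ converges too. Consequently, the sequence of means of the Bernoulli variables $\eta_k$ $(k>n)$ and $1-\eta_k$ $(k\le n)$, taken at $s=s_n(x^j)$, converges in $\ell^1$. The remaining claims follow.
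\end{proof}

\begin{lemma}\label{lem:ineq}
Let $n$ be an inner index of a configuration.
\begin{itemize}
\item[(a)] $U(s+t)\le\eee^{|t|}U(s)$ and $|U(s)-v_n|\le|F_n(s)|$ for $s,t\in\mr$. In particular, $|v_{n+1}-v_n|\le1$ if $n+1$ is inner.
\item[(b)] Put $d:=\lfloor2v_n\rfloor$ and suppose that $n-d,\,n+d+1\in J$. There is $m$ with $|m-n|\le d$ such that $x_m\le s_n<x_{m+1}$ and $T_m\le4v_n^2$.
\item[(c)] If $n+1$ is inner, then $\frac13\min(v_n,v_{n+1})\le U(s)\le v_n+1$ for $s\in[s_n,s_{n+1}]$.
\item[(d)] $\frac12\min(1,T_n^{1/2})\le v_n\le2T_n^{1/2}$ and $1-\omega_n\le2T_n^{1/2}$.
\item[(e)] $\displaystyle\max\Big(1-v_n,\frac3{4+16v_n^{1/2}}\Big)\le\kappa_n\le\frac1{2\pi}\int_{-\pi}^\pi\eee^{-v_n(1-\cos u)}\dd u$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Both inequalities follow from $|U'|\le U=F_n'$. For the last claim use $F_n(s_{n+1})=1$.

\noindent(b) Put $N(s):=\#\{k>n:x_k\le s\}-\#\{k\le n:x_k>s\}$. At most one of these two sets is nonempty. By \eqref{eq:L},
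\begin{equation}\label{eq:count}
|F_n(s)-N(s)|\le\sum_{k\in J}L(-|s-x_k|)\le2U(s).
\end{equation}
Thus $m:=n+N(s_n)$ satisfies $|m-n|\le d$ and $x_m\le s_n<x_{m+1}$. Further,
$$
2T_m^{1/2}\le\sum_{k\le m}\eee^{x_k-s_n}+\sum_{k>m}\eee^{s_n-x_k}=\sum_{k\in J}\eee^{-|s_n-x_k|}\le4v_n.
$$

\noindent(c) Here $F_n(s)\in[0,1]$, so (a) gives the upper bound. The distance from $F_n(s)$ to $\mz$ equals $|F_m(s)|$ for some $m\in\{n,n+1\}$, and it does not exceed $2U(s)$ by \eqref{eq:count}. Hence $v_m\le U(s)+|F_m(s)|\le3U(s)$.

\noindent(d) At $s=s_n$ the two sums defining $F_n$ have a common value $w$. Since $L(t)\le\eee^t$, we have $w^2\le T_n$. Both $v_n$ and $1-\omega_n$ are at most $2w$. If $v_n<1/2$, then (b) applies with $d=0$ and gives $T_n\le4v_n^2$.

\noindent(e) Chebyshev's inequality gives $1-\kappa_n\le v_n$. It also shows that $\mu_n$ puts mass at least $3/4$ on a set of at most $1+4v_n^{1/2}$ integers. For the lower bound it remains to see that $\kappa_n=\max_l\mu_n(l)$. By Darroch's theorem \cite{Darroch}, if a finite sum of independent Bernoulli variables has an integer mean, then this mean is a mode. This settles the case of finite $J$. The general case follows by applying Lemma \ref{lem:cont} to the restrictions of $x$ to $J\cap[-j,j]$.

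A Bernoulli variable $\eta$ with variance $\sigma^2$ satisfies $|\me[\eee^{\ii u\eta}]|^2=1-2\sigma^2(1-\cos u)$. As in \cite[Lemma 6.2]{IK}, the characteristic function $\varphi$ of $\mu_n$ therefore obeys
\begin{equation}\label{eq:chf}
|\varphi(u)|\le\eee^{-v_n(1-\cos u)}\le\eee^{-2v_nu^2/\pi^2},\quad|u|\le\pi.
\end{equation}
Fourier inversion yields the upper bound.
\end{proof}

The next lemma is a standard local limit theorem. The argument is the one used for \cite[Theorem 1.1]{IK}.

\begin{lemma}\label{lem:lclt}
Along any sequence of configurations and inner indices for which $v_n\to\infty$,
$$
\sup_{l\in\mz}\big|(2\pi v_n)^{1/2}\mu_n(l)-\eee^{-l^2/(2v_n)}\big|\to0.
$$
\end{lemma}
\begin{proof}
By Fourier inversion, the supremum is at most
$$
\int_\mr\big|\varphi(uv_n^{-1/2})\ind_{\{|u|\le\pi v_n^{1/2}\}}-\eee^{-u^2/2}\big|\dd u.
$$
The integrand tends to $0$ pointwise by the Lindeberg--Feller theorem, and \eqref{eq:chf} provides an integrable majorant.
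\end{proof}

\begin{lemma}\label{lem:compact}
Let $0<a\le b<\infty$, and let $x^j$ be configurations with $s_0(x^j)=0$. Suppose that, for each $i\in\mz$ and all $j$ large enough (depending on $i$), the index $i$ is inner for $x^j$ and $a\le v_i(x^j)\le b$. Then a subsequence of $(x^j)$ converges to a two-sided configuration.
\end{lemma}
\begin{proof}
Write $s_i^j$ and $U_j$ for the objects associated with $x^j$, and put $d:=\lfloor2b\rfloor$. The integral of $U_j$ over $[s_i^j,s_{i+1}^j]$ is $1$. By Lemma \ref{lem:ineq}(b,c), for fixed $i,k$ and large $j$,
$$
\frac1{b+1}\le s_{i+1}^j-s_i^j\le\frac3a\quad\text{and}\quad s_{k-d-1}^j<x_k^j\le s_{k+d}^j.
$$
Along a diagonal subsequence, therefore, $x_k^j\to x_k\in\mr$ for every $k$, and $x_k\to\pm\infty$ as $k\to\pm\infty$. The first of the displayed bounds and Lemma \ref{lem:ineq}(c) also show that $U_j(s)\le b+1$ for fixed $s$ and large $j$.

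Given $M>0$, choose $K$ with $x_K>M$ and $x_{-K}<-M$. By \eqref{eq:L}, for large $j$,
$$
\sum_{|k|\ge K}\eee^{-|x_k^j|}\le4\eee^{-M}\big(U_j(M)+U_j(-M)\big)\le8(b+1)\eee^{-M}.
$$
As $M$ is arbitrary, $\|x\|<\infty$ and $\|x^j\|\to\|x\|$.
\end{proof}

\subsection{Auxiliary results on sign changes}

For $D:(0,1)\to\mr$, let $\lap(D)$ be the supremum of those $m\ge0$ for which there are points $y_0<\ldots<y_m$ such that the increments $D(y_i)-D(y_{i-1})$, $1\le i\le m$, are nonzero and alternate in sign. The functional $\lap$ is lower semicontinuous under pointwise convergence. It is not changed by multiplying $D$ by $-1$ or by composing $D$ with a homeomorphism of $(0,1)$. Let $\mathcal G$ be the set of continuous distribution functions that are strictly increasing on $\mr$.

\begin{lemma}\label{lem:exp}
Let $G,\tilde G\in\mathcal G$, let $\lambda\ne0$, and let $E$ be a standard exponential variable. Put $H(s):=\me[G(s-\lambda E)]$ and $\tilde H(s):=\me[\tilde G(s-\lambda E)]$. Then $H,\tilde H\in\mathcal G$ and
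$$
\lap(H^{-1}-\tilde H^{-1})\le\lap(G^{-1}-\tilde G^{-1}).
$$
\end{lemma}
\begin{proof}
Reflecting a distribution replaces its quantile function $Q(y)$ by $-Q(1-y)$, so we may assume that $\lambda>0$. Then $H$ is continuously differentiable and $\lambda H'=G-H>0$, and likewise for $\tilde H$. The maps $\phi:=G\circ H^{-1}$ and $\tilde\phi:=\tilde G\circ\tilde H^{-1}$ are increasing homeomorphisms of $(0,1)$. Put
$$
D:=H^{-1}-\tilde H^{-1}\quad\text{and}\quad K:=(G^{-1}-\tilde G^{-1})\circ\phi.
$$
We have to show that $\lap(D)\le\lap(K)$. Both
$$
D'(y)=\frac\lambda{\phi(y)-y}-\frac\lambda{\tilde\phi(y)-y}\quad\text{and}\quad K(y)-D(y)=\tilde G^{-1}(\tilde\phi(y))-\tilde G^{-1}(\phi(y))
$$
have the sign of $\tilde\phi(y)-\phi(y)$. Thus
\begin{equation}\label{eq:chase}
{\rm sgn}\,D'={\rm sgn}\,(K-D).
\end{equation}

Take $m\ge1$, points $y_0<\ldots<y_m$, alternating signs $\epsilon_i\in\{-1,1\}$ and $\delta>0$ such that $\epsilon_i(D(y_i)-D(y_{i-1}))>2\delta$ for $1\le i\le m$. Let $y_i'$ be the last point of $(y_{i-1},y_i)$ at which $\epsilon_iD$ equals $\epsilon_iD(y_i)-\delta$. The mean value theorem gives $z_i\in(y_i',y_i)$ with $\epsilon_iD'(z_i)>0$. By \eqref{eq:chase},
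\begin{equation}\label{eq:zi}
\epsilon_iK(z_i)>\epsilon_iD(z_i)>\epsilon_iD(y_i)-\delta.
\end{equation}
Adding these inequalities for $i$ and $i-1$, we obtain $\epsilon_i(K(z_i)-K(z_{i-1}))>0$ for $2\le i\le m$.

It remains to find $z_0<z_1$ with $\epsilon_1(K(z_1)-K(z_0))>0$. Let $\epsilon_1=1$; the other case is symmetric. If there is no such point, then $K\ge t:=K(z_1)$ on $(0,z_1]$. Since $K(H(s))=s-\tilde G^{-1}(G(s))$, this means that $G(s)\le\tilde G(s-t)$ for all $s\le\sigma:=H^{-1}(z_1)$. As $\lambda E\ge0$, it follows that $z_1=H(\sigma)\le\tilde H(\sigma-t)$. Hence $D(z_1)\ge t$, which contradicts \eqref{eq:zi}.
\end{proof}

For a finite real sequence, let $S$ denote the number of sign changes after the zero terms have been deleted. For the zero sequence, $S:=0$.

\begin{lemma}\label{lem:signs}
Let $x$ and $\tilde x$ be configurations with the same finite index set. Then, with $n$ running over the inner indices,
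$$
S\big((v_n(x)-v_n(\tilde x))_n\big)\le S\big((g_n(x)-g_n(\tilde x))_n\big).
$$
\end{lemma}
\begin{proof}
Let the index set be $\{1,\ldots,M\}$. Denote the left-hand side by $m$ and the right-hand side by $m'$. We may assume that $m\ge1$.

For $0<\varepsilon<1/(2M)$, let $Q_\varepsilon$ be obtained from the step function $y\mapsto x_{\lceil My\rceil}$ on $(0,1)$ by linear interpolation on the intervals $[n/M-\varepsilon,n/M+\varepsilon]$, $1\le n<M$. Define $G_\varepsilon\in\mathcal G$ by
$$
G_\varepsilon^{-1}(y):=Q_\varepsilon(y)+\varepsilon\log\frac y{1-y},
$$
and define $\tilde G_\varepsilon$ in the same way from $\tilde x$. The function $G_\varepsilon^{-1}-\tilde G_\varepsilon^{-1}$ is continuous and piecewise linear. Its slope is $(g_n(x)-g_n(\tilde x))/(2\varepsilon)$ on the $n$th interval and $0$ elsewhere. Hence $\lap(G_\varepsilon^{-1}-\tilde G_\varepsilon^{-1})\le m'+1$.

The density $L'$ has characteristic function $\pi u/\sinh(\pi u)=\prod_{k\ge1}(1+u^2/k^2)^{-1}$. It is therefore the density of $\sum_{k\ge1}(E_k-E_k')/k$, where the $E_k$ and $E_k'$ are independent standard exponential variables. Convolve $G_\varepsilon$ and $\tilde G_\varepsilon$ with the distribution of $\sum_{k\le1/\varepsilon}(E_k-E_k')/k$. By Lemma \ref{lem:exp}, the bound $m'+1$ is preserved. As $\varepsilon\to0$, the convolutions converge weakly to
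$$
H(s):=\frac1M\sum_{k=1}^ML(s-x_k)\quad\text{and}\quad\tilde H(s):=\frac1M\sum_{k=1}^ML(s-\tilde x_k).
$$
These belong to $\mathcal G$, so the quantile functions converge pointwise. Thus $D:=H^{-1}-\tilde H^{-1}$ satisfies $\lap(D)\le m'+1$.

Since $H(s_n(x))=n/M$, we have $D'(n/M)=M/v_n(x)-M/v_n(\tilde x)$. So there are points $u_0<\ldots<u_m$ at which $D'$ is nonzero with alternating signs. For $1\le i\le m$, let $y_i$ be a point of maximum of $D$ on $[u_{i-1},u_i]$ if $D'(u_{i-1})>0$, and a point of minimum otherwise. The extremum is attained at neither endpoint. The increments of $D$ along $u_0<y_1<\ldots<y_m<u_m$ are therefore nonzero and alternate. This gives $m+1\le\lap(D)\le m'+1$.
\end{proof}

\begin{lemma}\label{lem:alternate}
Let $x$ and $\tilde x$ be two-sided configurations whose variances $v_n$, $n\in\mz$, are bounded away from $0$ and $\infty$. Suppose that, for some $\varepsilon>0$ and all $n\ge n_0$, the numbers $v_n(x)-v_n(\tilde x)$ alternate in sign and are at least $\varepsilon$ in absolute value. Then, from some $n$ on, the numbers $g_n(x)-g_n(\tilde x)$ are nonzero and alternate in sign.
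\end{lemma}
\begin{proof}
We claim that there is $C\in\mn$ such that $|v_n(x|_J)-v_n(x)|<\varepsilon/2$ for all $n$ and all finite intervals $J\supseteq[n-C,n+C]\cap\mz$. Otherwise the inequality fails for some $n_j$ and $J_j\supseteq[n_j-j,n_j+j]\cap\mz$, for every $j$. By Lemma \ref{lem:compact}, along a subsequence, $x$ recentered at $n_j$ converges to a two-sided configuration. The restrictions to $J_j-n_j$ converge to the same limit. By Lemma \ref{lem:cont}, $v_{n_j}(x|_{J_j})-v_{n_j}(x)\to0$ along this subsequence, a contradiction.

Choose $C$ that works for $\tilde x$ as well, and restrict both configurations to $\{n_0,\ldots,n_0+M\}$, where $M>2C$. The differences of the restricted variances still alternate for $n_0+C\le n\le n_0+M-C$. By Lemma \ref{lem:signs}, the $M$ numbers $g_n(x)-g_n(\tilde x)$, $n_0\le n<n_0+M$, have at least $M-2C$ sign changes. Hence they include fewer than $2C$ zeros and fewer than $2C$ adjacent pairs of the same nonzero sign. Since $C$ does not depend on $M$, the lemma follows.
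\end{proof}

\begin{lemma}\label{lem:ends}
Let $q=\eee^{-h}\in(0,1)$, and let $x$ be a two-sided configuration with $v_n\to V(q)$ as $|n|\to\infty$. Then $g_n\to h$ as $|n|\to\infty$.
\end{lemma}
\begin{proof}
Passing to $(-x_{1-k})_{k\in\mz}$ replaces $v_n$ by $v_{-n}$ and $g_n$ by $g_{-n}$. It is thus enough to consider $n\to+\infty$.

\noindent{\bf Step 1.} Configurations of period two.

For $\alpha,\beta\ge0$ with $p:=\alpha+\beta>0$, let $\tilde x$ have even-indexed gaps $\alpha$ and odd-indexed gaps $\beta$. This configuration is symmetric about the midpoint of each gap, so $s_n(\tilde x)=(\tilde x_n+\tilde x_{n+1})/2$. Hence $v_n(\tilde x)$ equals $2W_p(\alpha/2)$ for even $n$ and $2W_p(\beta/2)$ for odd $n$, where
$$
W_p(t):=\sum_{k\in\mz}L'(t+kp)=\sum_{k\in\mz}\frac1{4\cosh^2((t+kp)/2)}.
$$
In particular, $V(q)=2W_{2h}(h/2)$.

The function $W_p$ is even and elliptic with periods $p$ and $2\pi\ii$. Modulo periods, its only pole is a double pole at $\pi\ii$. Therefore $W_p'$ has exactly three zeros modulo periods. Being odd, it vanishes at $0$, $p/2$ and $p/2+\pi\ii$. So it has no zero in $(0,p/2)$, and $W_p$ is strictly monotone on $[0,p/2]$.

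Let $\mathcal U$ be the set of those $(\alpha,\beta)\in[0,\infty)^2\setminus\{(0,0)\}$ for which $V(q)$ lies strictly between $2W_{\alpha+\beta}(\alpha/2)$ and $2W_{\alpha+\beta}(\beta/2)$. This set is relatively open in $[0,\infty)^2$. By strict monotonicity of $W_{2h}$ on $[0,h]$, it contains the segments
$$
\Gamma_+:=\{(h+\delta,h-\delta):0<\delta\le h\},\qquad\Gamma_-:=\{(h-\delta,h+\delta):0<\delta\le h\}.
$$

\noindent{\bf Step 2.} Comparison with $x$.

For $(\alpha,\beta)\in\mathcal U$, Lemma \ref{lem:alternate} applies to $x$ and $\tilde x$. Hence each point of $\mathcal U$ is of exactly one of two types:
\begin{itemize}
\item[(I)] $g_{2k}(x)<\alpha$ and $g_{2k+1}(x)>\beta$ for all large $k$;
\item[(II)] $g_{2k}(x)>\alpha$ and $g_{2k+1}(x)<\beta$ for all large $k$.
\end{itemize}
Two points of $\mathcal U$ with the same first coordinate, or with the same second coordinate, have the same type. So the type is constant on every axis-parallel rectangle contained in $\mathcal U$. It is therefore locally constant, and hence constant on $\Gamma_+$ and on $\Gamma_-$.

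Gaps are nonnegative, so $(2h,0)\in\Gamma_+$ is of type (I) and $(0,2h)\in\Gamma_-$ is of type (II). It follows that, for each $\delta\in(0,h]$, we have $h-\delta<g_n(x)<h+\delta$ for all large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}

\noindent{\bf Case 1.} $(v_n)$ is constant.

Write the constant as $V(q)$ with $q=\eee^{-h}\in(0,1)$. By Lemma \ref{lem:ends}, $g_n\to h$ as $|n|\to\infty$. To exclude a local irregularity, we repeat it infinitely often.

Choose $m_0\ge1$ such that $g_n\ge h/2$ for $|n|\ge m_0$. Put $g_n^*:=h$ for $n\le0$, and let $(g_n^*)_{n\ge1}$ be the concatenation of the blocks $(g_{-m},\ldots,g_m)$ for $m=m_0,m_0+1,\ldots$ Let $(x_k^*)_{k\in\mz}$ have these gaps. Among any $2m_0$ consecutive gaps at least one is $h/2$ or larger. Hence
\begin{equation}\label{eq:growth}
x_{k+l}^*-x_k^*\ge\frac h2\Big\lfloor\frac l{2m_0}\Big\rfloor,\quad k\in\mz,\ l\ge0,
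\end{equation}
and $x^*$ is a configuration.

Let $|n_j|\to\infty$. After passing to a subsequence, one of two things happens. Either $n_j$ is at a fixed offset from the center of a block, the length of that block tending to infinity, or the distance from $n_j$ to the set of all centers tends to infinity. In the first case $(g_{n_j+i}^*)_{i\in\mz}$ converges termwise to a shift of $(g_i)_{i\in\mz}$. In the second case it converges termwise to the constant sequence $h$.

By \eqref{eq:growth} and dominated convergence, the configurations $(x_{n_j+k}^*-x_{n_j}^*)_{k\in\mz}$ converge. Up to a shift of the index and an additive constant, the limit is $x$ or $x^{[q]}$. All variances of both are equal to $V(q)$, so Lemma \ref{lem:cont} gives $v_{n_j}(x^*)\to V(q)$.

We have shown that $v_n(x^*)\to V(q)$ as $|n|\to\infty$. A second application of Lemma \ref{lem:ends} yields $g_n^*\to h$. Each $g_i$ occurs infinitely often in $(g_n^*)$, whence $g_i=h$.

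\medskip
\noindent{\bf Case 2.} $\kappa_n=\kappa$ for all $n\in\mz$.

We adapt two classical ideas. The first is that second differences of a solution of a concave elliptic equation are subsolutions, as in the Evans--Krylov theory \cite{CC}. The second is the use of a Lyapunov function for a chain with zero drift, as in \cite{Lamperti}.

Since $\kappa\in(0,1)$, Lemma \ref{lem:ineq}(e) gives $0<a\le b<\infty$ such that $a\le v_n\le b$ for all $n$. By Lemma \ref{lem:compact}, any sequence of recenterings of $x$ has a subsequence converging to a two-sided configuration. For the limit, $\mu_0(\pm1)>0$. Lemma \ref{lem:cont} thus shows that $\inf_n\mu_n(\pm1)>0$. In view of \eqref{eq:tilt}, the sequence
$$
\gamma_n:=\log\frac{\mu_0(n)^2}{\mu_0(n-1)\mu_0(n+1)}=\log\frac{\kappa^2}{\mu_n(-1)\mu_n(1)},\quad n\in\mz,
$$
is bounded. Using \eqref{eq:tilt} again, and then $\log t\ge1-1/t$, we obtain
$$
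\gamma_{n+l}-\gamma_n+l(2s_n-s_{n-1}-s_{n+1})=\log\frac{\mu_n(l)^2}{\mu_{n-1}(l)\mu_{n+1}(l)}\ge2-\frac{\mu_{n-1}(l)+\mu_{n+1}(l)}{\mu_n(l)}.
$$
Multiply by $\mu_n(l)$ and sum over $l$. Since $\mu_n$ has mean zero,
\begin{equation}\label{eq:subharm}
\sum_{l\in\mz}\mu_n(l)\gamma_{n+l}\ge\gamma_n,\quad n\in\mz.
\end{equation}

The fourth moment of $\mu_n$ is at most $v_n+3v_n^2\le b+3b^2$. There is a constant $C$ such that $|1+u|^{1/2}\le1+u/2-u^2/8+C|u|^3$ for all $u\in\mr$. Taking $u=l/n$, we find constants $C'$ and $n_0$ such that
\begin{equation}\label{eq:lyap}
\sum_{l\in\mz}\mu_n(l)|n+l|^{1/2}\le|n|^{1/2}\Big(1-\frac a{8n^2}+\frac{C'}{|n|^3}\Big)<|n|^{1/2},\quad|n|>n_0.
\end{equation}
For $\varepsilon>0$ the sequence $\gamma_n-\varepsilon|n|^{1/2}$ attains its maximum. By \eqref{eq:subharm} and \eqref{eq:lyap}, this can only happen for $|n|\le n_0$. Letting $\varepsilon\to0$, we conclude that $\sup_n\gamma_n=\max_{|n|\le n_0}\gamma_n$. All $\mu_n(l)$ are positive, so \eqref{eq:subharm} at a point of maximum shows that $(\gamma_n)$ is a constant, $h$ say.

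Thus $\mu_0(l)=\kappa\exp(-hl^2/2+\lambda l)$ for some $\lambda\in\mr$, and $h>0$ by summability. By \eqref{eq:jacobi}, the zeros of $\sum_l\mu_0(l)z^l$ are simple and equal to $-\eee^{h(k-1/2)-\lambda}$, $k\in\mz$. By \eqref{eq:gf}, the same zeros, listed with multiplicity, are $-\eee^{x_k-s_0}$, $k\in\mz$. Hence all gaps are equal to $h$.

\medskip
\noindent{\bf Case 3.} $T_n=T$ for all $n\in\mz$.

Put $a_n:=\sum_{k\le n}\eee^{x_k}$, so that $\sum_{k>n}\eee^{-x_k}=T/a_n$. With $t_n:=a_{n-1}/a_n\in(0,1)$,
$$
1=\eee^{x_n}\eee^{-x_n}=(a_n-a_{n-1})\Big(\frac T{a_{n-1}}-\frac T{a_n}\Big)=T\,\frac{(1-t_n)^2}{t_n}.
$$
This equation has a unique solution in $(0,1)$, so $t_n$ does not depend on $n$. Hence $(a_n)$ is a geometric progression, and so is $(\eee^{x_n})=(a_n-a_{n-1})$.\qed

\subsection{Proofs of Proposition \ref{prop:general} and Theorems \ref{thm:limit} and \ref{thm:slow}}

\begin{proof}[Proof of Proposition \ref{prop:general}]
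Let $\tau$ be the index of the $n$th event that occurs, with $\tau=\infty$ if $Y<n$. Then $\tau\ge n$, and $\{\tau=m\}$ is independent of $(A_k)_{k>m}$. Therefore
$$
\mmp\{Y\ge n+1\}\le\sum_{m\ge n}\mmp\{\tau=m\}\sum_{k>m}r_k\le\mmp\{Y\ge n\}\sum_{k>n}r_k.
$$
This proves \eqref{eq:tailpoint}, and monotonicity of $(r_k)$ has not been used. The bounds on $\kappa_n$ follow from Lemma \ref{lem:ineq}(e) and the second inequality in \eqref{eq:chf}.
\end{proof}

From now on $x$ is the configuration \eqref{eq:xY}. Both theorems will be derived from a statement about subsequences.

\begin{prop}\label{prop:local}
Let $n_j\to\infty$ and $q\in[0,1]$. The following are equivalent as $j\to\infty$:
\begin{itemize}
\item[(i)] $v_{n_j+i}\to V(q)$ for each $i\in\mz$;
\item[(ii)] $R_{n_j+i}\to q/(1-q)^2$ for each $i\in\mz$;
\item[(iii)] $\kappa_{n_j+i}\to1/\Theta(q)$ for each $i\in\mz$.
\end{itemize}
If $0<q<1$, they are also equivalent to each of
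\begin{itemize}
\item[(iv)] $x$ recentered at $n_j$ converges to $x^{[q]}$;
\item[(v)] $\mu_{n_j}$ converges weakly to the distribution of $Z_q$.
\end{itemize}
If $0\le q<1$, they imply that $\rho_{n_j+i}\to q$ for each $i\in\mz$.
\end{prop}
\begin{proof}
By \eqref{eq:TR}, we may replace $R_n$ with $T_n$ in (ii).

Let $q\in\{0,1\}$. Then (i)$\Leftrightarrow$(iii) follows from Lemma \ref{lem:ineq}(e). Lemma \ref{lem:ineq}(d) gives (i)$\Leftrightarrow$(ii) for $q=0$ and (i)$\Rightarrow$(ii) for $q=1$. Suppose that $q=1$ and (i) fails, so that $v_{n_j+i}\le b<\infty$ for some $i$ and infinitely many $j$. By Lemma \ref{lem:ineq}(b), $\min_{|l|\le2b}T_{n_j+i+l}\le4b^2$ for infinitely many $j$, and (ii) fails too.

Now let $q=\eee^{-h}\in(0,1)$. By Lemma \ref{lem:cont} and \eqref{eq:arith}, (iv) implies all the other statements.

Assume one of (i)--(iii). By Lemma \ref{lem:ineq}(d,e), the recentered configurations satisfy the assumptions of Lemma \ref{lem:compact}. So each subsequence has a further subsequence converging to a two-sided configuration $x^\infty$. By Lemma \ref{lem:cont}, $s_0(x^\infty)=0$, and one of the three sequences in Theorem \ref{thm:rigid} is constant for $x^\infty$, with the value given in \eqref{eq:arith}. That theorem shows that $x^\infty=x^{[q']}$ for some $q'\in(0,1)$. The functions $V$, $\Theta$ and $t\mapsto t/(1-t)^2$ are strictly increasing on $(0,1)$, whence $q'=q$. This proves (iv).

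Assume (v). By Lemma \ref{lem:ineq}(e), $(v_{n_j})$ is bounded. Put
$$
\Lambda_j(t):=\log\sum_{l\in\mz}\mu_{n_j}(l)\eee^{tl}=\psi(s_{n_j}+t)-\psi(s_{n_j})-n_jt,\qquad\Lambda(t):=\log\me[\eee^{tZ_q}].
$$
We have $\Lambda_j(0)=\Lambda_j'(0)=0$, and $\Lambda_j''(t)\le\eee^{|t|}v_{n_j}$ by Lemma \ref{lem:ineq}(a). Thus every exponential moment of $\mu_{n_j}$ is bounded in $j$. Together with (v), this implies that $\Lambda_j\to\Lambda$ locally uniformly with all derivatives. A shift of the summation index gives $\Lambda(t+h)=\Lambda(t)+t+h/2$. Hence $\Lambda'(ih)=i$ and $\Lambda''(ih)=V(q)$ for every integer $i$. The number $t_j:=s_{n_j+i}-s_{n_j}$ solves $\Lambda_j'(t_j)=i$, and $\Lambda'$ is strictly increasing. So $t_j\to ih$ and $v_{n_j+i}=\Lambda_j''(t_j)\to V(q)$, which is (i).

The last claim follows from (iv) and \eqref{eq:TR} if $q>0$, and from $\rho_n\le R_n$ if $q=0$.
\end{proof}

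\begin{proof}[Proof of Theorem \ref{thm:limit}]
By \eqref{eq:tailpoint}, (c) means that $\kappa_n\to1/\Theta(q)$. Apply Proposition \ref{prop:local} with $n_j=j$. It shows that (a), (b) and (c) are equivalent, that they imply (d) for $q<1$, and that they are equivalent to (e) for $0<q<1$. For $q=0$, (e) is another way of saying that $\kappa_n\to1$.

It remains to prove (d)$\Rightarrow$(b). Whenever $\limsup_n\rho_n<1$, there are $C<\infty$ and $\theta<1$ with $r_{m+l}/r_m\le C\theta^l$ for all $m\ge1$ and $l\ge0$. Dominated convergence therefore applies to both factors in
\begin{equation}\label{eq:Rn}
R_n=\Big(\sum_{l=0}^{n-1}\frac{r_n}{r_{n-l}}\Big)\Big(\sum_{l\ge1}\frac{r_{n+l}}{r_n}\Big).
\end{equation}
Under (d) their limits are $1/(1-q)$ and $q/(1-q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Put $\delta_n:=|v_{n+1}-v_n|/(1+v_n)$. Since $|v_{n+1}-v_n|\le1$,
$$
\delta_n^2/2\le\big|(1+v_{n+1})^{-1}-(1+v_n)^{-1}\big|\le\delta_n.
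$$
Thus (a), (b) and (c) state that $w_{n+1}-w_n\to0$, where $w_n$ is $(1+v_n)^{-1}$, $(1+R_n)^{-1}$ and $\kappa_n$, respectively. A sequence $(w_n)$ in $[0,1]$ has this property if, and only if, every sequence of indices tending to infinity has a subsequence $(n_j)$ along which all the $w_{n_j+i}$, $i\in\mz$, converge to a common limit. The equivalence of (a), (b) and (c) now follows from that of (i), (ii) and (iii) in Proposition \ref{prop:local}.

\noindent(a)$\Rightarrow$(d). It suffices to argue along a subsequence for which (i) holds with some $q\in[0,1]$. Then $q_{n_j}\to q$. If $q<1$, both $\mu_{n_j}$ and the distribution of $Z_{q_{n_j}}$ converge to the distribution of $Z_q$ weakly, hence in total variation. Since $\Theta(q_{n_j})\to\Theta(q)<\infty$, (d) follows.

If $q=1$, apply Lemma \ref{lem:lclt} to $x$ and to $x^{[q_n]}$ for $n=n_j$. The variance is $v_n$ in both cases, so
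$$
(2\pi v_n)^{1/2}\sup_{l\in\mz}\big|\mu_n(l)-q_n^{l^2/2}/\Theta(q_n)\big|\to0\quad\text{and}\quad\Theta(q_n)\sim(2\pi v_n)^{1/2}.
$$
Again (d) follows.

\noindent(d)$\Rightarrow$(a). Suppose that $\delta_{n_j}\ge\varepsilon>0$ for some $n_j\to\infty$. Then $v_{n_j}\le1/\varepsilon$, and we may assume that $v_{n_j}$ and $v_{n_j+1}$ converge to distinct finite limits. One of the limits is positive and thus equals $V(q)$ for some $q\in(0,1)$. By (d), statement (v) of Proposition \ref{prop:local} holds along the corresponding sequence, $(n_j)$ or $(n_j+1)$. Then (i) shows that both limits equal $V(q)$, a contradiction.

Finally, (d) with $l=0$ gives $\kappa_n\sim1/\Theta(q_n)$. Together with \eqref{eq:tailpoint}, this is \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:transfer}}

Fix $m\in\mn$ and put $Y_m:=\sum_{k>m}\ind_{A_k}$. Define $\tilde Y_m$ similarly. Inequality \eqref{eq:tailpoint} for $Y_m$ shows that $\mmp\{Y_m=n+1\}=o(\mmp\{Y_m=n\})$. Therefore, as $n\to\infty$,
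$$
\mmp\{Y=n\}=\sum_{i=0}^m\mmp\{Y-Y_m=i\}\,\mmp\{Y_m=n-i\}\sim r_1\cdots r_m\,\mmp\{Y_m=n-m\},
$$
and the analogous relation holds for $\tilde Y$. The quantity
$$
\varepsilon_m:=\sum_{k>m}\big(|\log(u_k/r_k)|+|\log(1-u_k)|+|\log(1-r_k)|\big)
$$
is finite for large $m$ and tends to $0$. For a finite set $B\subset\{m+1,m+2,\ldots\}$, consider the probability that $B$ is exactly the set of successes with indices above $m$. Its values in the two models have a ratio in $[\eee^{-\varepsilon_m},\eee^{\varepsilon_m}]$. Summing over all $B$ of size $n-m$, we see that all limit points of $\mmp\{\tilde Y=n\}/\mmp\{Y=n\}$ lie between the two numbers $\eee^{\pm\varepsilon_m}\prod_{k\le m}(u_k/r_k)$. Let $m\to\infty$. The statement about the tails then follows from \eqref{eq:tailpoint}.\qed

\section{Proof of Theorem \ref{thm:explicit}}

\noindent{\bf Step 1.} The equivalence.

Let $(v_n)$ be bounded with $v_{n+1}-v_n\to0$. Every sequence of indices tending to infinity has a subsequence along which Proposition \ref{prop:local}(i) holds with some $q<1$. Along it, $\rho_{n_j}\to q$ and $\rho_{n_j+1}\to q$. This proves \eqref{eq:rho}.

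Conversely, assume \eqref{eq:rho} and take any $n_j\to\infty$ for which $\rho_{n_j}$ has a limit $q$. Then $q<1$ and $\rho_{n_j+i}\to q$ for each $i\in\mz$. By dominated convergence in \eqref{eq:Rn}, Proposition \ref{prop:local}(ii) holds, and hence so does (i). Since every sequence of indices tending to infinity has such a subsequence, $(v_n)$ is bounded and $v_{n+1}-v_n\to0$.

\noindent{\bf Step 2.} The asymptotic formula.

Let $B_n$ be the event that $A_1,\ldots,A_n$ occur and no other $A_k$ does. The density of $\mmp^{(s_n)}$ with respect to $\mmp$ is constant on $\{Y=n\}\supseteq B_n$. Hence
$$
\mmp\{Y=n\}=\frac{\kappa_n}{\omega_n}\,\mmp(B_n)=\frac{\kappa_n}{\omega_n}\,r_1\cdots r_n\prod_{k>n}(1-r_k)\sim\frac{\kappa_n}{\omega_n}\,r_1\cdots r_n.
$$
Take $(n_j)$ and $q$ as in the second part of Step 1. If $q>0$, then Proposition \ref{prop:local}(iv), Lemma \ref{lem:cont} and \eqref{eq:arith} give $\omega_{n_j}/\kappa_{n_j}\to\prod_{k\ge1}(1-q^k)$. If $q=0$, the same relation holds because $1-2T_n^{1/2}\le\omega_n\le\kappa_n\le1$ and $T_{n_j}\to0$. The product is positive and continuous in $q\in[0,1)$, so
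$$
\frac{\omega_n}{\kappa_n}\sim\prod_{k\ge1}(1-\rho_n^k),\quad n\to\infty.
$$
Combined with \eqref{eq:tailpoint}, this gives \eqref{eq:explicit}.\qed

\begin{thebibliography}{99}

\bibitem{AK} F.~F. Abi-Khuzam, \emph{Hadamard convexity and multiplicity and location of zeros}. Trans. Amer. Math. Soc. \textbf{347} (1995), 3043--3051.

\bibitem{BFP} C. de Boor, S. Friedland and A. Pinkus, \emph{Inverses of infinite sign regular matrices}. Trans. Amer. Math. Soc. \textbf{274} (1982), 59--68.

\bibitem{CC} L.~A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}. American Mathematical Society, 1995.

\bibitem{Darroch} J.~N. Darroch, \emph{On the distribution of the number of successes in independent trials}. Ann. Math. Statist. \textbf{35} (1964), 1317--1321.

\bibitem{GZ} S. Gerhold and M. Zeiner, \emph{Convergence properties of Kemp's $q$-binomial distribution}. arXiv:0804.0534.

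\bibitem{Hayman} W.~K. Hayman, \emph{A generalisation of Stirling's formula}. J. Reine Angew. Math. \textbf{196} (1956), 67--95.

\bibitem{IK} A. Iksanov and V. Kotelnikova, \emph{On tail behavior of infinite sums of independent indicators}. arXiv:2602.08093 (2026).

\bibitem{Kemp} A.~W. Kemp, \emph{Characterizations of a discrete normal distribution}. J. Statist. Plann. Inference \textbf{63} (1997), 223--229.

\bibitem{Lamperti} J. Lamperti, \emph{Criteria for the recurrence or transience of stochastic process. I}. J. Math. Anal. Appl. \textbf{1} (1960), 314--330.

\bibitem{LT} T. Lewis and J.~W. Thompson, \emph{Dispersive distributions, and the connection between dispersivity and strong unimodality}. J. Appl. Probab. \textbf{18} (1981), 76--90.

\bibitem{Schoenberg} I.~J. Schoenberg, \emph{On P\'olya frequency functions. II. Variation-diminishing integral operators of the convolution type}. Acta Sci. Math. (Szeged) \textbf{12} (1950), 97--106.

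\end{thebibliography}
\end{document}
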